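# Which spaces satisfy the Rice–Shapiro theorem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korovina and Kudinov proved the Rice–Shapiro theorem for modular $T_0$-spaces. We replace their sufficient conditions by necessary and sufficient ones. A countable second-countable $T_0$-space satisfies the theorem relative to all sufficiently strong oracles if and only if one player wins a simple topological game at every point. A second game gives the exact condition for uncountable spaces. Its computable version gives an exact criterion, without oracles, for a class of spaces properly containing the modular ones. The theorem holds for some domains that are not continuous, and no Borel condition describes the spaces where it holds relative to all sufficiently strong oracles.

## 1. Setting and known results

A *space* is a nonempty $T_0$-space $X$ with a numbered base $(B_n)_{n\in\omega}$. No effectivity is assumed. Put $N(x)=\{n:x\in B_n\}$, and put $B_D=\bigcap_{n\in D}B_n$ for finite $D\subseteq\omega$.

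The symbols $\le$, ${\uparrow}$, ${\downarrow}$ refer to the specialisation order: $x\le y$ iff $N(x)\subseteq N(y)$. Open sets are upward closed, and ${\downarrow}F$ is closed for finite $F$. Neighbourhoods need not be open.

An *index* of $x$ is a number $e$ with $W_e=N(x)$. The points that have an index form the subspace $X_c$. A c.e. set $W$ *semidecides* $K\subseteq X_c$ if $e\in W\iff x\in K$ whenever $e$ is an index of a point $x$. Effectively open subsets of $X_c$ are clearly semidecidable. The Rice–Shapiro theorem is the converse.

**Definition.** $X$ *satisfies RS* if, from a c.e. index of any $W$ that semidecides a set $K$, one can compute a c.e. index of a set $E$ with $K=X_c\cap\bigcup_{n\in E}B_n$. A point $x\in X_c$ is an *RS point* if every semidecidable set containing $x$ is a neighbourhood of $x$ in $X_c$.

When we relativise to an oracle $A$, we relativise the indices of points too, and write $X^A$ for $X_c$. A statement holds *on a cone* if, for some $A_0$, it holds relative to all $A\ge_T A_0$. It holds *cofinally* if, for every $A_0$, it holds relative to some $A\ge_T A_0$. On a cone, RS does not depend on the numbered base, so it is a topological property.

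The classical theorem says that $\mathcal P(\omega)$ satisfies RS [10]. Ershov extended it to effective algebraic domains. Spreen extended it to effective continuous domains and effectively pointed spaces, and also treated partial numberings (see [11] and the history in [9]). The result we improve is the following.

**Theorem (Korovina–Kudinov [9]).** An effectively enumerable space satisfies RS if it is *modular*, that is, if:

* **Req 1.** There is a partial computable $\sigma$, all of whose values are indices of points, such that $\sigma(e)$ is an index of $x$ whenever $e$ is.
* **Req 2.** There are computable sequences of points $b_i$ and of effectively open sets $O_i\subseteq{\uparrow}b_i$ such that $B_m=\bigcup_{b_i\in B_m}O_i$ for all $m$.

They state this using the total numbering in which $n$ denotes the point with index $\sigma(h(n))$, where $h$ enumerates $\operatorname{dom}\sigma$. The formulations agree. If the index set $Ix(K)$ in that numbering is c.e., then $h(Ix(K))$ semidecides $K$. If $W$ semidecides $K$, then $Ix(K)=(\sigma h)^{-1}(W)$.

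All these positive results concern *c-spaces*: every neighbourhood of a point $x$ contains a point $b$ such that ${\uparrow}b$ is a neighbourhood of $x$.

On the negative side, Friedberg [3] found a semidecidable set of total computable functions that is not open. Hoyrup and Rojas [7] explained such sets through Kolmogorov complexity. Req 1 alone does not imply RS [9]. Spreen [11] studies which individual semidecidable sets are open, using effective witnesses for non-inclusion. I know of no earlier characterisation of the spaces satisfying RS.

## 2. New results

### The topological characterisation

**The point game at $x$.** Put $y_0=x$. In round $n$, Opponent chooses an open set $O_n\supseteq\{y_0,\dots,y_n\}$, and Collector chooses $y_{n+1}\in O_n$. Collector wins if ${\uparrow}\{y_0,\dots,y_n\}$ is a neighbourhood of $x$ for some $n$.

In a c-space Collector wins in one move. The moves resemble those of Gruenhage's game [5], but the winning condition is different.

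A space is *locally hypercompact* if every neighbourhood of any point $x$ contains a finite set $F$ such that ${\uparrow}F$ is a neighbourhood of $x$.

**Theorem 1.** For every space $X$ the following are equivalent.

* (a) Collector has a winning strategy in the point game at every $x\in X$.
* (b) Each $x\in X$ is an RS point on a cone.
* (c) Each $x\in X$ is an RS point cofinally.

They imply that $X$ is locally hypercompact. If $X$ is countable, they are also equivalent to:

* (d) $X$ satisfies RS on a cone.

So for a countable space, such as any $X_c$, there is a dichotomy. Either RS holds on a cone, or on a cone there is a semidecidable set that is not even open.

The sober locally hypercompact spaces are exactly the quasicontinuous dcpos with their Scott topology [4, Exercise 8.3.39]. Hence a sober space satisfying RS on a cone must be a quasicontinuous dcpo. A $T_1$-space satisfying RS on a cone must be discrete.

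### The effective characterisation

**The forking game on $X$.** At each moment there are finitely many *threads*, each holding a finite set of numbers. Initially there is one empty thread, the *root*. In each of $\omega$ rounds:

1. Collector adds finitely many numbers to threads other than the root. He also makes finitely many *requests*, each for a copy of some existing thread.
2. Opponent adds finitely many numbers to the root and *grants* some, possibly none, of the pending requests. Granting a request creates a new thread whose initial content is the current content of the original.

A thread *names* $y$ if its content in the limit is $N(y)$. A play is *fair* if the root names some point $x$, and every request to copy a thread that names a point is eventually granted. Collector wins if the play is unfair, or if the upward closure of the set of named points is a neighbourhood of $x$.

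We weaken Req 2 by replacing single points with finite sets.

**Condition (Q).** There are a computable sequence of points $(b_i)$ and a c.e. set $R$ of pairs $(n,I)$, with $I\subseteq\omega$ finite, such that, writing $b_I=\{b_i:i\in I\}$:

* (Q1) $B_n\cap X_c\subseteq{\uparrow}b_I$ for all $(n,I)\in R$;
* (Q2) for each $x\in X_c$ and open $U\ni x$ there is $(n,I)\in R$ with $x\in B_n$ and $b_I\subseteq U$.

**Theorem 2.** Let $X$ be any space.

* (a) A point $x\in X_c$ is an RS point if and only if Collector has a computable strategy in the forking game on $X_c$ that wins every computable play whose root names $x$.
* (b) Under (Q), $X$ satisfies RS if and only if such a strategy exists for every $x\in X_c$.
* (c) In particular, $X$ satisfies RS if (Q) holds together with the following condition.

  (Q3) For each $x\in X_c$ and each strongly computable sequence $(D_j)$ of finite subsets of $N(x)$, there are $(n,I)\in R$ and an injection $\iota:I\to\omega$ with $x\in B_n$ and $b_i\in B_{D_{\iota(i)}}$ for all $i\in I$.

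Condition (Q3) is modelled on Rothberger's covering property. It holds if, for each $x$, the sizes $|I|$ in (Q2) can be bounded by some $k$ independent of $U$: apply (Q2) to $U=\bigcap_{j<k}B_{D_j}$.

Req 2 gives (Q) with $|I|=1$: put $(n,\{i\})$ into $R$ when $B_n$ is enumerated into $O_i$. So the Korovina–Kudinov theorem is contained in the case $k=1$, and Req 1 is not needed.

The forking game also settles the uncountable case.

**Theorem 3.** A space $X$ satisfies RS on a cone if and only if Collector has a winning strategy in the forking game on $X$.

Necessity in Theorems 2 and 3 comes from a universal strategy. Most of the work is in Section 4, which turns the absence of a winning strategy in the point game into a semidecidable set that is not open. Section 6 gives new spaces satisfying RS, and shows that the cone in Theorem 1 cannot be omitted.

## 3. Proof of Theorem 2

Call a copy to which Collector has added nothing a *ticket*. If its content is $D$, he can *spend* it on any $y\in B_D$ by enumerating $N(y)$ into it from then on. The thread then names $y$. If the original thread names $z$, then $B_D$ is an open neighbourhood of $z$.

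**(a), sufficiency.** We use a simultaneous form of the classical branching argument; compare [1, 7, 9, 11]. Let $W$ semidecide $K\ni x$.

First, $K$ is upward closed in $X_c$. Let $y\in K$ and $y\le z\in X_c$. The recursion theorem gives $p$ such that $W_p=N(y)$ if $p\notin W$, and $W_p=N(z)$ if $p\in W$. The first case is contradictory, so $z\in K$.

Fix a computable function $p$ with $W_{p(c,r)}=\{n:\langle r,n\rangle\in W_c\}$. For each $c$ consider the following play. Collector follows his strategy. Opponent enumerates $N(x)$ into the root, and grants the $r$-th request as soon as it has been made and $p(c,r)$ has appeared in $W$. This play is computable uniformly in $c$.

Let $Z_{c,r}$ consist of the numbers that occur in the original thread while the $r$-th request is pending, together with those that ever occur in the resulting copy. These sets are uniformly c.e. If the request is made but never granted, $Z_{c,r}$ is the limit content of the original. If it is granted, $Z_{c,r}$ is the limit content of the copy.

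By the recursion theorem, fix $c$ such that $W_{p(c,r)}=Z_{c,r}$ for all $r$, and consider the corresponding play.

*Every named point is in $K$.* The root names $x\in K$. If the copy created for request $r$ names $y$, then $p(c,r)\in W$ is an index of $y$, so $y\in K$.

*The play is fair.* Suppose request $r$ concerns a thread naming $y$ and is never granted. Then $p(c,r)$ is an index of $y\in K$. So $p(c,r)\in W$ and the request is granted, a contradiction.

Collector wins this play, and $K$ is upward closed. Hence $K$ is a neighbourhood of $x$ in $X_c$.

**(a), necessity.** Collector uses the following *universal strategy*, dovetailing all its tasks. For every thread $\theta$ and every $j\in\omega$, he makes a request, labelled $j$, for a copy of $\theta$. If it is granted with content $D$, he waits to see $D\subseteq W_j$. If that happens, he *accepts* $j$ and enumerates $W_j$ into the copy.

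Consider a fair computable play whose root names $x$. Let $K$ be the set of named points, and let $W$ be the c.e. set of accepted numbers. Let $j$ be an index of a point $y$.

* If $j\in W$, some thread has limit content $W_j$, so $y\in K$.
* If $y\in K$ is named by $\theta$, the request for $\theta$ labelled $j$ is granted with content $D\subseteq N(y)=W_j$. So $j\in W$.

Thus $W$ semidecides $K$. As $x\in K$ is an RS point, Collector wins.

**(b).** If $X$ satisfies RS, every computable point is an RS point, and (a) applies.

Conversely, assume the strategies exist, and let $W$ semidecide $K$. By (a), $K$ is open in $X_c$. The set
$$E=\{n:\exists I\ ((n,I)\in R\text{ and }b_I\subseteq K)\}$$
is c.e. uniformly in $W$. By (Q1), $B_n\cap X_c\subseteq K$ for $n\in E$. By (Q2), these sets cover $K$.

**(c).** Collector requests a copy of the root in every round. In a fair computable play whose root names $x$, the tickets form a strongly computable sequence $D_0,D_1,\dots$ of finite subsets of $N(x)$.

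He searches for $(n,I)\in R$ and an injection $\iota$ with $n\in N(x)$ and $D_{\iota(i)}\subseteq N(b_i)$ for all $i\in I$. These conditions are c.e., and (Q3) says that the search succeeds. He then spends ticket $\iota(i)$ on $b_i$ for each $i\in I$, and wins by (Q1). Now apply (b). ∎

## 4. From Rice–Shapiro to the point game

A *sieve at $x$* is a family of open sets $(S_u)_{u\in\omega^{<\omega}}$, some possibly empty, such that
$$x\in S_\varnothing,\qquad S_u\subseteq\bigcup_{i\in\omega}S_{ui}\quad\text{for all }u.$$
For a set $E$ of nodes put $S(E)=\bigcup_{u\in E}S_u$.

A tree $P\subseteq\omega^{<\omega}$ is *thin* if its $n$-th level $P_n$ has at most $n+1$ nodes for every $n$. Its *kernel* is
$$\ker P=\bigcap_n S(P_n).$$
We say that $x$ has the *sieve property* if, for every sieve at $x$, the kernel of some thin tree is a neighbourhood of $x$.

The first lemma extends to arbitrary spaces the counting idea behind the examples of Friedberg and of Hoyrup and Rojas [3, 7].

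**Lemma 4.** Let $x\in X_c$, and let $(S_u)$ be a uniformly effectively open sieve at $x$. There is a thin tree $P$ such that $x\in\ker P$ and $X_c\cap\ker P$ is semidecidable.

*Proof.* Write $S_u=\bigcup_{n\in E_u}B_n$ with $E_u$ uniformly c.e. Say that $e$ *enters* $u$ if $W_e\cap E_u\ne\varnothing$. This relation is c.e. If $e$ is an index of $y$, it says that $y\in S_u$.

We enumerate $P$ by running *walkers* in parallel, each with its own program. A walker at a node $u$ searches for a child of $u$ that its program enters. When it finds one, it moves there, puts that child into $P$, and repeats.

Put the root into $P$, and start there a walker whose program is an index of $x$. In addition, for each $e$, search for a node of $P_e$ that $e$ enters. If one is found, start there a single walker with program $e$.

Then $P$ is a c.e. tree. Only the initial walker and the walkers for $e<n$ can add a node of level $n\geq1$, and each adds at most one. So $P$ is thin.

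Since $S_u\subseteq\bigcup_iS_{ui}$, a walker whose program is an index of a point never gets stuck once it has started. In particular $x\in\ker P$.

Let $W$ be the c.e. set of those $e$ which, for each $n\le e$, enter some node of $P_n$. Let $e$ be an index of $y$. If $y\in\ker P$, then $e\in W$. Conversely, if $e\in W$, then $y\in S(P_n)$ for $n\le e$. Moreover the walker for $e$ starts and never gets stuck, so $y\in S(P_n)$ for $n>e$. Thus $W$ semidecides $X_c\cap\ker P$. ∎

**Lemma 5.** If $x$ is an RS point cofinally, then $x$ has the sieve property.

*Proof.* Let $(S_u)$ be a sieve at $x$. Choose a point in each nonempty set of the form $B_m\setminus S(E)$ with $E$ finite. There are countably many such sets. Take an oracle $A$ such that:

* $x$ is an RS point relative to $A$;
* all the chosen points lie in $X^A$;
* $A$ computes $\{(m,u):B_m\subseteq S_u\}$.

Let $P$ be given by Lemma 4 relative to $A$. Then $B_m\cap X^A\subseteq\ker P$ for some $B_m\ni x$. By the choice of points, $B_m\setminus S(P_n)$ is empty for every $n$. So $B_m\subseteq\ker P$. ∎

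In the next two proofs, $(V_n)$ is a decreasing base of open neighbourhoods of $x$.

**Lemma 6.** If $x$ has the sieve property, every open $U\ni x$ contains a finite set $F$ such that ${\uparrow}F$ is a neighbourhood of $x$.

*Proof.* Write $V\prec_kU$ if every open cover of $U$ has a subfamily of size at most $k$ covering $V$.

*Claim: for every open $U\ni x$ there are an open $V\ni x$ and a number $k$ with $V\prec_kU$.*

Suppose not. Then for each $n\ge1$ there is an open cover of $U$, no $n+1$ members of which cover $V_n$. By second countability we may take it to be $(U^n_i)_{i\in\omega}$ with $U^n_i\subseteq U$. Define a sieve by $S_\varnothing=U$ and $S_{ui}=U_i^{|u|+1}$. For every thin $P$ and every $n\geq 1$ we have $V_n\not\subseteq S(P_n)$. So no thin tree has a kernel that is a neighbourhood of $x$. This contradiction proves the claim.

Apply the claim twice to obtain open neighbourhoods $V',V$ of $x$ with
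$$V'\prec_kV\prec_lU.$$

Let $Z\subseteq V'$ be finite. For $y\in V$, the open set $O_y=X\setminus{\downarrow}(Z\setminus{\uparrow}y)$ contains $y$ and satisfies $O_y\cap Z\subseteq{\uparrow}y$. These sets cover $V$, so $k$ of them cover $V'$. Hence there are $y_1^Z,\dots,y_k^Z\in V$ with
$$Z\subseteq{\uparrow}\{y_1^Z,\dots,y_k^Z\}.$$

Take an ultrafilter on the set of finite subsets of $V'$ that contains $\{Z:z\in Z\}$ for each $z\in V'$. "Almost all" refers to this ultrafilter.

For each $i$ there is $y_i\in U$ such that every open neighbourhood of $y_i$ contains $y_i^Z$ for almost all $Z$. Otherwise $U$ would be covered by open sets each omitting $y_i^Z$ for almost all $Z$. Finitely many of them would cover $V$, contradicting $y_i^Z\in V$.

Let $z\in V'$. For some $i$ we have $y_i^Z\le z$ for almost all $Z$. So the open set $X\setminus{\downarrow}z$ does not contain $y_i$, that is, $y_i\le z$. Therefore $V'\subseteq{\uparrow}\{y_1,\dots,y_k\}$. ∎

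**Lemma 7.** If $X$ is locally hypercompact and $x$ has the sieve property, then Collector has a winning strategy in the point game at $x$.

*Proof.* Allow the point game to start from any nonempty finite set $F$ in place of $\{x\}$. Collector's goal is still a neighbourhood of $x$. Call $F$ *bad* if he has no winning strategy from $F$. Suppose, for a contradiction, that $\{x\}$ is bad. We need three facts about a bad set $F$.

(i) *${\uparrow}F$ is not a neighbourhood of $x$, and there is an open $O\supseteq F$ such that $F\cup\{y\}$ is bad for all $y\in O$.*

Otherwise Collector has already won, or can answer every first move by passing to a winning position.

(ii) *Every nonempty finite $F'\subseteq{\uparrow}F$ is bad.*

Every open set containing $F$ contains $F'$, and ${\uparrow}F'\subseteq{\uparrow}F$. So a winning strategy from $F'$ would also win from $F$.

(iii) *For every $k$ there is an open $O\supseteq F$ such that $F\cup H$ is bad for all $H\subseteq O$ with $|H|\le k$.*

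We use induction on $k$, for all bad $F$ at once. The case $k=0$ is trivial. For the step, take $O^*$ as in (i). Local hypercompactness, applied at each point of $F$, gives a finite $G\subseteq O^*$ and an open $O'$ with $F\subseteq O'\subseteq{\uparrow}G$. For $g\in G$, let $O_g$ witness (iii) for the bad set $F\cup\{g\}$ and the number $k$. Put
$$O=O'\cap\bigcap_{g\in G}O_g.$$
Given $H\subseteq O$ of size $k+1$, choose $y\in H$ and $g\in G$ with $g\le y$. Then $F\cup\{g\}\cup(H\setminus\{y\})$ is bad, so $F\cup H$ is bad by (ii). For smaller $H$, the set $F\cup\{g\}\cup H$ is bad for any $g\in G$, and (ii) applies again. This proves (iii).

We now build a finitely branching tree $M\subseteq\omega^{<\omega}$, with a point $g_u$ and an open set $S_u\ni g_u$ for each $u\in M$. Start with $g_\varnothing=x$, and write $g(E)=\{g_u:u\in E\}$.

Suppose the finite level $M_n$ and its points are defined. For each nonempty $E\subseteq M_n$ such that $g(E)$ is bad, choose an open $O_E\supseteq g(E)$ such that:

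1. every nonempty subset of $O_E$ of size at most $n+2$ is bad;
2. $V_n\not\subseteq O_E$.

Facts (iii) and (ii) give property 1. For property 2, use (i) to pick $z\in V_n\setminus{\uparrow}g(E)$, and remove the closed set ${\downarrow}z$.

For $u\in M_n$, let $U_u$ be the intersection of the finitely many $O_E$ with $u\in E$, or $X$ if there are none. Choose a finite set $G_u$ and an open set $S_u$ with
$$g_u\in S_u\subseteq{\uparrow}G_u\subseteq U_u.$$
Give $u$ one child for each point of $G_u$, labelled by that point. This defines level $n+1$.

Put $S_u=\varnothing$ for $u\notin M$. For $u\in M$, the open set $\bigcup_iS_{ui}$ contains $G_u$, and hence contains $S_u$. So $(S_u)$ is a sieve at $x$.

Let $P$ be a thin tree whose kernel is a neighbourhood of $x$. Intersecting $P$ with $M$ does not change the kernel, so assume $P\subseteq M$. All levels of $P$ are nonempty.

We show by induction that $g(P_n)$ is bad. This holds for $g(P_0)=\{x\}$. Suppose $g(P_n)$ is bad. Each node of $P_{n+1}$ is a child of some $u\in P_n$, so its point lies in $G_u\subseteq U_u\subseteq O_{P_n}$. Since $|P_{n+1}|\le n+2$, property 1 shows that $g(P_{n+1})$ is bad.

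It follows that $\ker P\subseteq S(P_n)\subseteq O_{P_n}$ for every $n$. By property 2, $\ker P$ contains no $V_n$. This is a contradiction. ∎

## 5. Proofs of Theorems 1 and 3

We use two observations.

**(A) A locally hypercompact space satisfies (Q) on a cone.** For each pair $(n,m)$ for which some finite $G\subseteq B_m$ has $B_n\subseteq{\uparrow}G$, choose one such $G$. List all chosen points as $(b_i)$, and let $R$ record the corresponding pairs $(n,I)$. Then (Q1) and (Q2) hold even with $X$ in place of $X_c$. Any oracle computing these countably many data suffices.

**(B) If a strategy in the forking game on $X$ wins every play whose root names $x$, then $x$ is an RS point relative to every $A$ that computes the strategy and has $x\in X^A$.** Here a strategy is a function on finite positions, so it can be coded by a set of numbers. An $A$-computable play names only points of $X^A$. It is therefore fair on $X$ exactly when it is fair on $X^A$, and a win on $X$ is a win on $X^A$. Now apply Theorem 2(a) relative to $A$.

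**Proof of Theorem 1.** The implications (d)⇒(b)⇒(c) are immediate. If (c) holds, Lemmas 5 and 6 show that every point has the sieve property and that $X$ is locally hypercompact. Lemma 7 then gives (a).

For (a)⇒(b), fix $x$. Collector simulates the point game inside the forking game, assuming that the root names $y_0=x$. Suppose he has threads that will name $y_0,\dots,y_n$. He requests a copy of each. In a fair play he receives tickets $D_0,\dots,D_n$, and $\bigcup_iB_{D_i}$ is a legal move for Opponent in the point game. His winning strategy answers with a point $y_{n+1}$ in some $B_{D_i}$. He spends that ticket on $y_{n+1}$ and repeats.

In a fair play whose root names $x$, some ${\uparrow}\{y_0,\dots,y_n\}$ is then a neighbourhood of $x$. By (B), $x$ is an RS point on a cone.

Finally, let $X$ be countable and assume (b). Countably many cones have a common subcone. So, using (A), there is a cone on which (Q) holds and all points are RS points. Theorem 2(a,b), relativised, gives (d). ∎

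**Proof of Theorem 3.** Suppose Collector has a winning strategy. By (B), for every $A$ computing it, all points of $X^A$ are RS points relative to $A$. By Theorem 1, $X$ is locally hypercompact. By (A) and Theorem 2(a,b), $X$ satisfies RS on a cone.

Conversely, suppose $X$ satisfies RS relative to all $A\ge_TA_0$. Then Theorem 1(b) holds, so $X$ is locally hypercompact. Enlarge $A_0$ to compute the data in (A).

Collector plays the universal strategy of Section 3 with the sets $W_j^A$, where $A=A_0\oplus\pi$ and $\pi$ codes the whole sequence of Opponent's moves. He postpones any computation that queries a move not yet made. This is a legitimate strategy, and every halting computation is eventually carried out.

Consider a fair play whose root names $x$. The play is $A$-computable. As in Section 3, the set $K$ of named points is semidecidable relative to $A$. Hence $U\cap X^A\subseteq K$ for some open $U\ni x$. By (A) there is $(n,I)$ with $x\in B_n\subseteq{\uparrow}b_I$ and $b_I\subseteq U\cap X^A$. So ${\uparrow}K$ is a neighbourhood of $x$ in $X$, and Collector wins. ∎

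## 6. Examples and sharpness

### Domains that are not continuous

Let $Y$ be the complete lattice formed by two chains
$$\bot=\ell_0<\ell_1<\cdots<\top,\qquad \bot=r_0<r_1<\cdots<\top,$$
with no other comparabilities. Its nonempty Scott-open sets are the sets $U_{m,n}={\uparrow}\{\ell_m,r_n\}$, which we take as the base. Give $Y^\omega$ the product topology, with the base of *boxes*
$$U_{m_0,n_0}\times\dots\times U_{m_{k-1},n_{k-1}}\times Y^\omega.$$

Both spaces fail the c-space condition at the top element. So neither is modular, under any numbering of any base.

**Proposition 8.** $Y$ and $Y^\omega$ satisfy RS.

*Proof.* $Y$ satisfies (Q) with $|I|\le2$, so Theorem 2(c) applies.

A box restricting only coordinates below $k$ is the upward closure of at most $2^k$ computably given corners. So $Y^\omega$ satisfies (Q), and we can use Theorem 2(b).

At a computable point $x$, Collector first obtains one ticket from the root. Its box restricts only coordinates below some $k$. He spends it on the computable point
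$$x'=(x_0,\dots,x_{k-1},\bot,\bot,\dots).$$
He then obtains $2^k$ tickets from this new thread. The intersection $V$ of their boxes is a box containing $x'$. Hence $V$ contains $x$ and restricts only coordinates below $k$. He spends the tickets on the corners of $V$ and wins. ∎

This example needs more than (Q3). Take finitely many points $y_i\in U_{1,1}^{\,i+2}\times Y^\omega$, for $i=0,1,\dots$. Every neighbourhood of the top contains the Cantor set $\{\ell_m,r_m\}^\omega$ for some $m\geq1$. The trace of ${\uparrow}y_i$ on that set lies in a cylinder of measure $2^{-i-2}$. So the sets ${\uparrow}y_i$ miss a computable point of the neighbourhood.

### Trees with a point at infinity

For a nonempty tree $T\subseteq2^{<\omega}$, let $X_T=T\cup\{\infty\}$, with basic open sets
$$C_\sigma=\{\tau\in T:\tau\supseteq\sigma\},\qquad L_m=\{\infty\}\cup\{\tau\in T:|\tau|\ge m\}.$$
The specialisation order is extension on $T$, and $\infty$ is incomparable with every node.

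The set of paths $[T]$ has *effective strong measure zero* [6] if, for every computable $f$, there are strings $\sigma_i$ of length $f(i)$ such that every path extends some $\sigma_i$.

**Theorem 9.**

* (a) For computable $T$, the space $X_T$ satisfies RS if and only if $[T]$ has effective strong measure zero.
* (b) For arbitrary $T$, the space $X_T$ satisfies RS on a cone if and only if $[T]$ is countable.

*Proof.* (a) Suppose $[T]$ has effective strong measure zero. Let $(b_i)$ list the points, and let $R$ be the decidable set of all $(n,I)$ with $B_n\subseteq{\uparrow}b_I$. Condition (Q) holds because $C_\sigma={\uparrow}\sigma$ for $\sigma\in T$, and $L_m={\uparrow}(\{\infty\}\cup T_m)$.

At a node, (Q3) holds with a single point. At $\infty$ we have $B_{D_j}=L_{g(j)}$ for a computable $g$. Cover $[T]$ by strings $\sigma_i$ of length $g(i+1)$, and discard those outside $T$. By König's lemma, finitely many of them cover some level $T_m$. So $L_m$ lies in the upward closure of $\infty\in B_{D_0}$ and these $\sigma_i\in B_{D_{i+1}}$. This proves (Q3), and hence RS.

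Conversely, assume RS and let $f$ be computable. Let $\sigma_e$ be the first string $\sigma$ of length $f(e)$, if any, such that $W_e$ lists $C_\sigma$. Put
$$K=\{\infty\}\cup\bigcup_eC_{\sigma_e}.$$
Accept $e$ if $W_e$ lists $L_{f(e)}$ or some $C_{\sigma_i}$. Every index of a point of $K$ is accepted. If an index $e$ of a node $\tau$ lists $L_{f(e)}$, then $\sigma_e$ is the prefix of $\tau$ of length $f(e)$, so $\tau\in K$. Thus this procedure semidecides $K$.

By RS, $K$ contains some $L_m$. So the defined strings $\sigma_e$ cover $[T]$, and the others may be chosen arbitrarily.

(b) By (a) relativised, RS holds on a cone exactly when such a cover exists for every $f:\omega\to\omega$. This is true if $[T]$ is countable. If $[T]$ is uncountable, it carries an atomless probability measure. Choose $f(i)$ so that all cylinders of length $f(i)$ have measure at most $2^{-i-2}$. Then no cover exists. ∎

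**No Borel condition can replace the game.** By Hurewicz's theorem, the countable compact subsets of $2^\omega$ form a complete coanalytic set [8, Theorem 27.5]. By Theorem 9(b), RS on a cone is therefore not a Borel property of the incidence relation $\{(i,n):x_i\in B_n\}$ of a countable space $\{x_i:i\in\omega\}$.

**The cone in Theorem 1 cannot be omitted.** We use a small perfect $\Pi^0_1$ class of the kind studied in [2, 6]. Let $H$ be hypersimple. Take a computable tree $T$ whose paths are the characteristic functions of the subsets of $\omega\setminus H$.

Given a computable $f$, hyperimmunity yields $k$ such that $\omega\setminus H$ has at most $k$ elements below $\max_{i<2^k}f(i)$. So $2^k$ strings of that length cover $[T]$. Truncating them to lengths $f(0),\dots,f(2^k-1)$ gives the required cover. Hence $X_T$ satisfies RS. But $[T]$ is uncountable, so $X_T$ fails the conditions of Theorem 1.

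### Why Req 1 has to be dropped

For decidably presented spaces, Req 1 by itself forces the c-space condition.

**Proposition 10.** Suppose $X=X_c$ satisfies Req 1. Suppose also that some computable sequence of points $(d_i)$ meets every nonempty set $B_m\setminus B_n$, and that "$d_i\in B_n$" is decidable. Then $X$ is a c-space.

*Proof.* Let $x\in B_m$. By the recursion theorem there is a program $p$ acting as follows. It enumerates $N(x)$ until $\sigma(p)$ converges and $m$ appears in $W_{\sigma(p)}$. Let $D$ be the finite set enumerated by then. It next searches for $i$ and $n\in W_{\sigma(p)}$ with $d_i\in B_D\setminus B_n$. If it finds them, it enumerates $N(d_i)$.

The first wait ends, since otherwise $W_{\sigma(p)}=W_p=N(x)\ni m$. The search fails, since otherwise $W_{\sigma(p)}=W_p=N(d_i)\not\ni n$.

Let $b\in B_m$ be the point with index $\sigma(p)$. Failure of the search gives $B_D\subseteq B_n$ for all $n\in N(b)$. Hence $x\in B_D\subseteq{\uparrow}b$. ∎
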